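\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Par}{\operatorname{par}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\scal}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mn}{\mathbb{M}_n}
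\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}

\title{Numerical Radii of $n$-by-$n$ Matrices:\\ Disk Matrices and Partial Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Han and Lewis states that the numerical radius is partly smooth around a manifold of disk matrices only if these matrices are strongly certified. We settle it by finding all matrices at which the numerical radius is partly smooth. The nonzero disk matrices among them form $\lfloor n/2\rfloor$ manifolds, of codimensions $2kn+k^2-1$, and only the first is strongly certified. So the conjecture fails for every $n\ge4$, although it is true for manifolds consisting of all nearby disk matrices. We also show that disk matrices have codimension $2n$ at every point and answer four further questions of Han and Lewis. Finally, we prove that, with probability at least $1-e^{-cn^2}$, several Gaussian optimization problems are solved only by disk matrices with $k$ of order $n$.
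\end{abstract}

\section{Introduction}

Let $\Mn$, $n\ge2$, be the set of complex $n$-by-$n$ matrices, regarded as a real Euclidean space with the scalar product $\scal{A,B}=\re\tr A^*B$. Dimensions of subspaces of $\C^n$ and $\C^m$ are complex, and all other dimensions are real. We write $\norm{\cdot}_F$ and $\norm{\cdot}_1$ for the Frobenius and trace norms, $\T$ for the unit circle, and $\re A=(A+A^*)/2$. The {\em numerical range} and the {\em numerical radius} of $A$ are
\[ W(A)=\{x^*Ax\colon \norm{x}=1\},\qquad r(A)=\max\{\abs z\colon z\in W(A)\}. \]
If $W(A)$ is a disk centered at the origin, $A$ is called a {\em disk matrix}.

The support function of $W(A)$ in the direction $w\in\T$ is the largest eigenvalue of $\re(\overline wA)$, see \cite{Ki}. Hence
\[ \Phi_A(w)=r(A)I-\re(\overline wA) \]
is positive semidefinite. For $A\ne0$ we put
\[ E_A(w)=\ker\Phi_A(w),\qquad k(A)=\min_{w\in\T}\dim E_A(w). \]
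Thus $A$ is a disk matrix exactly when $k(A)\ge1$. In terms of the Kippenhahn polynomial $\det(x\re A+y\im A+zI)$, the number $k(A)$ is the multiplicity of the factor $z^2-r(A)^2(x^2+y^2)$.

Lewis and Overton \cite{LO} found numerically that problems involving the norm $r$, for instance in feedback control, often have disk matrices as their solutions. They explained this through the following notion of Lewis \cite{Le}. Let $\partial r(A)$ be the subdifferential of $r$ at $A$, and let $\Par\partial r(A)$ be the linear subspace parallel to its affine hull. The norm $r$ is {\em partly smooth} at $A$ relative to a set $\cN\ni A$ if
\begin{itemize}
\item[(P1)] near $A$, the set $\cN$ is a $C^2$ manifold and $r|_\cN$ is a $C^2$ function;
\item[(P2)] the normal space to $\cN$ at $A$ is $\Par\partial r(A)$;
\item[(P3)] the restriction of $\partial r$ to $\cN$ is continuous at $A$ in the Hausdorff metric.
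\end{itemize}

A nonzero matrix $A$ is {\em strongly certified} if $\dim E_A(w)=1$ for all $w\in\T$ and there is a vector polynomial $g$ of degree less than $n$ such that $g(w)\in E_A(w)$ on $\T$ and $g(\T)$ spans $\C^n$. The main result of \cite{LO} (Theorem~7.4 there), as formulated in \cite{HL}, is the following.

\begin{theorem}\label{th:LO}{\em [Lewis--Overton]} The strongly certified matrices form a real analytic manifold of codimension $2n$ in $\Mn$, relative to which $r$ is partly smooth.\end{theorem}

For $n=3$, Lewis and Overton also computed the dimension of the set of all disk matrices and exhibited one at which $r$ is not partly smooth. Han and Lewis \cite{HL} then applied the proximal mapping of $r$ to random matrices. Every singular output they obtained was a disk matrix, and every such disk matrix was strongly certified. They conjectured ``that the numerical radius is partly smooth around a manifold of disk matrices if and only if those matrices are strongly certified'', and they posed four questions on the semidefinite representation of $r$.

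We settle the conjecture in Section~\ref{s:proof}, where Theorem~\ref{th:main} lists all matrices at which $r$ is partly smooth. If the manifold may be any manifold of disk matrices, the conjecture holds for $n\le3$ and fails for all $n\ge4$. If it is required to contain all nearby disk matrices, the conjecture holds for every $n$.

The proof compares two numbers, both treated in Section~\ref{s:type}: the dimension of $\partial r(A)$, and the number of conditions that the eigenspaces $E_A(w)$ impose on $A$. In Section~\ref{s:suff} we construct the manifolds of partial smoothness and find the dimension of the set of disk matrices. The four questions of \cite{HL} are answered in Section~\ref{s:sdp}. Section~\ref{s:random} is devoted to random problems. There we confirm that a singular output of the proximal mapping is almost surely a disk matrix. We also show that, in several Gaussian problems of large size, the solution is with overwhelming probability a disk matrix which is not strongly certified.

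\section{Matrices of a given type}\label{s:type}

Our starting point is the rank-deficient matrix Fej\'er--Riesz theorem, see \cite[Theorem~1]{EL} or \cite{ESL}. We need it in degree one only.

\begin{theorem}\label{th:FR} Let $\Phi$ be an $n$-by-$n$ trigonometric matrix polynomial of degree one which is positive semidefinite on $\T$ and has rank $m$ almost everywhere. Then $\Phi(w)=(P-wQ)^*(P-wQ)$ on $\T$ for some $m$-by-$n$ matrices $P,Q$.\end{theorem}

So, if $r(A)=1$, there are matrices $P,Q$ with $n-k(A)$ rows such that
\begin{equation}\label{PQ} P^*P+Q^*Q=I,\qquad A=2Q^*P. \end{equation}
We call such a pair a {\em minimal factorization} of $A$. The first equation in \eqref{PQ} forces $k(A)\le n/2$. Conversely, let $P,Q$ satisfy \eqref{PQ} and have any number of rows. Then $I-\re(\overline wA)=(P-wQ)^*(P-wQ)$, so $r(A)\le1$. Equality holds if and only if $P-wQ$ has a nontrivial kernel for some $w\in\T$, and in that case
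\begin{equation}\label{ker} E_A(w)=\ker(P-wQ),\qquad w\in\T. \end{equation}
For square $P,Q$, the representation \eqref{PQ} is due to Ando \cite{An}, and Crouzeix \cite[Lemma~10.1]{Cr} showed that disk matrices correspond to singular pencils. The Kronecker form of the pencil was used in \cite{HL} to produce one polynomial eigenvector. We need the whole form.

\begin{lemma}\label{l:kron} Let $A\ne0$ and $k=k(A)$. There exist integers $d_1,\dots,d_k\ge1$, linearly independent vectors $g_{ia}$ $(1\le i\le k,\ 0\le a\le d_i)$ spanning a subspace $S$, distinct points $w_1,\dots,w_p\in\T$ and nonzero subspaces $K_1,\dots,K_p$ with the following properties. The sum $S+K_1+\dots+K_p$ is direct and, with $g_i(w)=\sum_a g_{ia}w^a$,
\[ E_A(w)=\begin{cases}\Span\{g_1(w),\dots,g_k(w)\}\oplus K_j& \text{if } w=w_j,\\ \Span\{g_1(w),\dots,g_k(w)\}&\text{otherwise.}\end{cases} \]
\end{lemma}
\begin{proof} Assume $r(A)=1$ and take a minimal factorization. The pencil $P-wQ$ has full row rank for all but finitely many $w$. Its Kronecker form \cite[Chapter~XII]{Ga} therefore consists of a regular part and $k$ blocks of sizes $d_i$-by-$(d_i+1)$, the kernel of the $i$-th block being spanned by $(1,w,\dots,w^{d_i})$. No $d_i$ is zero, since $P$ and $Q$ have no common null vector. Let $w_j$ be the unimodular eigenvalues of the regular part and $K_j$ its eigenspaces, which are independent. The claim now follows from \eqref{ker}.\end{proof}

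Put $t=\dim S=\sum(d_i+1)$ and $\ell_j=\dim K_j$, and call $\tau=(k,t;\ell_1,\dots,\ell_p)$, with the $\ell_j$ unordered, the {\em type} of $A$. It depends on $A$ only: the $w_j$ are the points where $\dim E_A(w)>k$, the $\ell_j$ are the jumps of this dimension, and $S$ is the span of the remaining spaces $E_A(w)$. This description also shows that the set $\Sigma_\tau$ of nonzero matrices of type $\tau$ is semialgebraic. There are finitely many types. We use the standard facts on dimensions of semialgebraic sets, their images and fibers \cite[Sections~2.8 and 9.3]{BCR} without further mention.

Since $r(A)$ is the maximum of $\scal{wxx^*,A}$ over $w\in\T$ and unit vectors $x$, we have
\begin{equation}\label{subd} \partial r(A)=\conv\Delta(A),\qquad \Delta(A)=\{wxx^*\colon w\in\T,\ x\in E_A(w),\ \norm x=1\}. \end{equation}
Let $s(A)$ be the dimension of the real linear span of $\Delta(A)$. For $A\neq0$ this set lies in the hyperplane $\scal{\cdot,A}=r(A)$, which misses the origin. Hence $\dim\partial r(A)=s(A)-1$.

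\begin{lemma}\label{l:s} If $A$ has type $\tau$, then $s(A)$ is equal to
\[ s(\tau):=2kt+k^2+\sum_j\ell_j(2k+\ell_j). \]\end{lemma}
\begin{proof} A matrix $D$ is orthogonal to $\Delta(A)$ if and only if the form $\re(\overline wD)$ vanishes on $E_A(w)$ for every $w$. So $s(A)$ is the rank of the real linear map sending $D$ to the following data:
\begin{itemize}
\item[(a)] the functions $h_{ii'}(w)=g_i(w)^*\re(\overline wD)g_{i'}(w)$ on $\T$, $i\le i'$;
\item[(b)] for each $j$, the $k$ linear functionals $x\mapsto g_i(w_j)^*\re(\overline w_jD)x$ on $K_j$;
\item[(c)] for each $j$, the hermitian form $\re(\overline w_jD)$ on $K_j$.
\end{itemize}
View $D$ as a sesquilinear form. Then (a) depends only on its block on $S\times S$, (b) on its blocks on $S\times K_j$ and $K_j\times S$, and (c) on its block on $K_j\times K_j$. By Lemma~\ref{l:kron} these blocks can be prescribed independently. The data (b) and (c) are arbitrary, and contribute $2k\ell_j+\ell_j^2$ for each $j$.

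As for (a), we have $2h_{ii'}=f_{ii'}+\overline{f_{i'i}}$, where
\[ f_{ii'}(w)=\sum_{a,b}w^{b-a-1}g_{ia}^*Dg_{i'b}. \]
The $f_{ii'}$ are independent arbitrary Laurent polynomials with exponents in $[-d_i-1,d_{i'}-1]$, and the exponents of $\overline{f_{i'i}}$ fill $[1-d_i,d_{i'}+1]$. Both ranges contain $0$. Thus for $i<i'$ the function $h_{ii'}$ has $d_i+d_{i'}+3$ arbitrary complex coefficients, while $h_{ii}$ is an arbitrary real trigonometric polynomial of degree at most $d_i+1$. The total is
\[ \sum_{i,i'=1}^k(d_i+d_{i'}+3)=2k(t-k)+3k^2=2kt+k^2. \qedhere\]\end{proof}

We now count the conditions defining $\Sigma_\tau$. Define the {\em excess} of a type by
\[ e(\tau)=2k(n-t)+\sum_j(\ell_j^2-1). \]
It is nonnegative, and it vanishes in exactly two cases: when $k\ge1$ and $t=n$ (which forces $p=0$), and when $k=0$ and all $\ell_j$ are equal to $1$.

\begin{lemma}\label{l:dim} For every type $\tau$,
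\begin{equation}\label{dim} \dim\Sigma_\tau\le 2n^2-s(\tau)+1-e(\tau). \end{equation}
If $k=0$, the set of singular matrices in $\Sigma_\tau$ satisfies this bound decreased by $2$.\end{lemma}
\begin{proof} Let $m=n-k$. Consider the set $\mathcal Z$ of pairs of $m$-by-$n$ matrices $(P,Q)$ such that $P^*P+Q^*Q$ is invertible, $P-wQ$ has rank $m$ for generic $w$, and $L_j=\ker(P-w_jQ)^*$ has dimension $\ell_j$ for some distinct $w_1,\dots,w_p\in\T$.

The subspaces $L_j\subset\C^m$ are independent. Indeed, choose $w_0\ne0$ such that $P-w_0Q$ has a right inverse $R$. For $y\in L_j$ we get $y^*=(w_j-w_0)y^*QR$, so the $L_j$ consist of left eigenvectors of $QR$ with distinct eigenvalues.

The data $(w_j,L_j)$ depend on $\sum_j(1+2\ell_j(m-\ell_j))$ real parameters. Once they are fixed, the equations $y^*(P-w_jQ)=0$, $y\in L_j$, are $2n\sum\ell_j$ independent real linear conditions. Hence
\[ \dim\mathcal Z\le 4mn-\sum_j\bigl(2\ell_j(k+\ell_j)-1\bigr). \]
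Let $\mathcal Z_0\subset\mathcal Z$ be given by $P^*P+Q^*Q=I$. The elements of $\mathcal Z$ are precisely the pairs $(PH,QH)$ with $(P,Q)\in\mathcal Z_0$ and $H$ positive definite, and this representation is unique. So $\dim\mathcal Z_0=\dim\mathcal Z-n^2$. The unitary group $U(m)$ acts freely on $\mathcal Z_0$ from the left and preserves $2Q^*P$. The image of $\mathcal Z_0$ under $(P,Q)\mapsto2Q^*P$ therefore has dimension at most $\dim\mathcal Z_0-m^2$, and it contains all $A\in\Sigma_\tau$ with $r(A)=1$. Allowing for scaling,
\[ \dim\Sigma_\tau\le 1+2n^2-2kn-k^2-\sum_j(2k\ell_j+2\ell_j^2-1), \]
which is \eqref{dim}.

If $k=0$ and $A$ is singular, then one of the square matrices $P,Q$ is singular. So there is a line $L_0$ with $y^*P=0$ on $L_0$ or $y^*Q=0$ on $L_0$. It consists of left eigenvectors of $QR$ with the eigenvalue $-1/w_0$ or $0$, and is thus independent of the other $L_j$. It adds $2n-2$ parameters and $2n$ conditions to the count above.\end{proof}

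\section{Matrices at which the numerical radius is partly smooth}\label{s:suff}

For $1\le k\le n/2$ let
\[ \cM_k=\{A\ne0\colon k(A)=k,\ t=n\}. \]
Equivalently, $A\in\cM_k$ if all the spaces $E_A(w)$ have dimension $k$ and together span $\C^n$. By Lemma~\ref{l:kron}, $\cM_1$ is the set of strongly certified matrices.

The following remark will be used repeatedly. Suppose that (P1) holds and $Y\in\partial r(A)$. Then $r-\scal{Y,\cdot}$ has a minimum at $A$, so for every vector $D$ tangent to $\cN$ at $A$,
\begin{equation}\label{tan} d(r|_\cN)_A(D)=\scal{Y,D}. \end{equation}
In particular, $\Par\partial r(A)$ is always contained in the normal space.

\begin{lemma}\label{l:gram} Let $A\in\cM_k$ and $r(A)=1$.

{\em (i)} If $Z\in\Mn$ satisfies $x^*Zx'=0$ whenever $x\in E_A(w)$, $x'\in E_A(w')$ and $w'\ne-w$, then $Z=0$.

{\em (ii)} The matrix $Q^*Q$ is the same for all pairs $(P,Q)$ satisfying \eqref{PQ}, whatever their number of rows.\end{lemma}
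\begin{proof} (i) The polynomial $g_i(w)^*Zg_{i'}(w')$ in $\overline w$ and $w'$ vanishes on a dense subset of $\T^2$. So all its coefficients $g_{ia}^*Zg_{i'b}$ vanish, and the $g_{ia}$ form a basis of $\C^n$.

(ii) By \eqref{ker}, $Px=wQx$ and $Px'=w'Qx'$. Hence $x^*x'=(1+\overline ww')x^*Q^*Qx'$, and (i) applies to the difference of two such matrices $Q^*Q$.\end{proof}

The next statement contains Theorem~\ref{th:LO} as a part of the case $k=1$.

\begin{theorem}\label{th:Mk} For $1\le k\le n/2$, the set $\cM_k$ is a nonempty connected real analytic submanifold of $\Mn$ of codimension $2kn+k^2-1$. Its closure consists of $0$ and all matrices with $k(A)\ge k$. The numerical radius is partly smooth relative to $\cM_k$ at each of its points.\end{theorem}
\begin{proof} Let $m=n-k$ and let $\mathcal V$ be the set of pairs of $m$-by-$n$ matrices with $P^*P+Q^*Q=I$. This is a compact Stiefel manifold of dimension $4mn-n^2$. Put $\pi(P,Q)=2Q^*P$. Since a minimal factorization can be padded with zero rows,
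\[ \pi(\mathcal V)=\{A\colon r(A)=1,\ k(A)\ge k\}. \]

Let $\mathcal U$ be the set of all pairs of $m$-by-$n$ matrices such that $\ker P\cap\ker Q=\{0\}$ and $aP-bQ$ has rank $m$ for every $(a,b)\ne(0,0)$. These are the pencils whose Kronecker form has only $k$ blocks of sizes $d_i$-by-$(d_i+1)$, with all $d_i\ge1$. The set $\mathcal U$ is Zariski open, and it is nonempty because $m\ge k$. It is thus dense and connected. Multiplying pairs on the right by $(P^*P+Q^*Q)^{-1/2}$, we see that $\mathcal U_0=\mathcal U\cap\mathcal V$ is a connected, open and dense subset of $\mathcal V$. By the proof of Lemma~\ref{l:kron},
\[ \pi(\mathcal U_0)=\cM_k':=\{A\in\cM_k\colon r(A)=1\}. \]
This proves that $\cM_k$ is nonempty and connected, and has the stated closure.

If $\pi(P,Q)=A\in\cM_k'$, then by Lemma~\ref{l:gram}(ii) the Gram matrix of the columns of $[P\ \, Q]$ is determined by $A$. So the fiber of $\pi$ over $A$ in $\mathcal V$ is a single orbit of $U(m)$, and it lies in $\mathcal U_0$.

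Next, let $(\dot P,\dot Q)$ be tangent to $\mathcal V$ at $(P,Q)\in\mathcal U_0$ and lie in the kernel of $d\pi$. With $F=P-wQ$ and $\dot F=\dot P-w\dot Q$ we have $\dot F^*F+F^*\dot F=0$ on $\T$. As $F^*$ is injective, $\dot Px=w\dot Qx$ for $x\in E_A(w)$. Put $Z=\dot Q^*Q+Q^*\dot Q$, so that $\dot P^*P+P^*\dot P=-Z$. For $x\in E_A(w)$ and $x'\in E_A(w')$ we obtain $-x^*Zx'=\overline ww'\,x^*Zx'$, and so $Z=0$ by Lemma~\ref{l:gram}(i). Thus $T=[P\ \, Q]$ satisfies $\dot T^*T+T^*\dot T=0$. Since $T$ has rank $m$, it follows that $\dot T=KT$ with $K$ skew-hermitian. In other words, the kernel of $d\pi$ is the tangent space to the orbit.

Consequently, $\pi$ induces an injective analytic immersion of $\mathcal U_0/U(m)$. It is an embedding, because $\mathcal V$ is compact and $\pi^{-1}(\cM_k')=\mathcal U_0$. So $\cM_k'$ is an analytic submanifold of dimension $4mn-n^2-m^2=2n^2-2kn-k^2$. By \eqref{tan}, its tangent vectors at $A$ are orthogonal to $\partial r(A)$, whereas $A$ is not. Hence $(\rho,A)\mapsto\rho A$ is an analytic embedding of $(0,\infty)\times\cM_k'$ onto $\cM_k$, and $r=\rho$ is analytic on $\cM_k$. This gives (P1) and the codimension.

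By Lemma~\ref{l:s}, the subspace $\Par\partial r(A)$ of the normal space has dimension $2kn+k^2-1$, which gives (P2). Finally, $E_A(w)$ has constant dimension on $\cM_k\times\T$ and so depends continuously on $(A,w)$. Now (P3) follows from \eqref{subd}.\end{proof}

\begin{corollary}\label{co:codim} The set of disk matrices is the closure of the set of strongly certified ones. It has codimension $2n$ at each of its points.\end{corollary}

\begin{example}\label{ex} Let $J=\left[\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right]$ and $A=J\oplus J$. Then $E_A(w)$ is spanned by $(1,w,0,0)$ and $(0,0,1,w)$, so $A\in\cM_2$. The numerical radius is partly smooth at $A$ relative to a $13$-dimensional manifold of disk matrices, none of which is strongly certified.

Such examples need not be direct sums. A unitarily reducible element of $\cM_2$ is the sum of two strongly certified matrices of sizes $n_1,n_2\ge2$ with equal numerical radii. These elements depend on at most $2n^2-2n_1n_2-2n-1$ parameters, which for $n\ge6$ is less than $\dim\cM_2=2n^2-4n-3$.\end{example}

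We turn to matrices which are not disk matrices. Let $\mathcal R$ be the set of $A\ne0$ for which every real zero of $\theta\mapsto\det\Phi_A(e^{i\theta})$ has order exactly two.

\begin{prop}\label{p:R} At each $A\in\mathcal R$, the numerical radius is partly smooth relative to some manifold.\end{prop}
\begin{proof} By Rellich's theorem, the eigenvalues of $\Phi_A(e^{i\theta})$ can be arranged into analytic functions of $\theta$. They are nonnegative, so their zeros have even order. Hence $k=0$, each $K_j$ is spanned by one unit vector $x_j$, and the largest eigenvalue of $\re(e^{-i\theta}A)$ has a nondegenerate maximum at each $w_j$. By the implicit function theorem, these local maxima persist for $A'$ near $A$. Their values $f_1(A'),\dots,f_p(A')$ are analytic, and $r=\max f_j$ near $A$. The gradients $\nabla f_j(A)=w_jx_jx_j^*$ are linearly independent, since the $x_j$ are. So $\cN=\{f_1=\dots=f_p\}$ is a manifold near $A$, on which $\partial r=\conv\{\nabla f_j\}$. Properties (P1)--(P3) follow.\end{proof}

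\section{The semidefinite representation: Four questions}\label{s:sdp}

According to \cite{An,Ma}, $r(A)$ is the minimum, over hermitian $Z$, of the largest eigenvalue of
\begin{equation}\label{sdp}\begin{bmatrix}Z&A\\A^*&-Z\end{bmatrix}.\end{equation}
A minimizer $Z$ is called in \cite{HL} an {\em SDP-representor} of $A$. Let us refer to the multiplicity of $r(A)$ as an eigenvalue of \eqref{sdp} as the multiplicity of $Z$. Han and Lewis asked the following.
\begin{enumerate}
\item Is the SDP-representor of a strongly certified matrix unique?
\item Can a matrix which is not a disk matrix have an SDP-representor of multiplicity exceeding $n$?
\item If a disk matrix has a unique SDP-representor, can its multiplicity be $n$?
\item Does every disk matrix have an SDP-representor of multiplicity exceeding $n$?
\end{enumerate}
They treated the last two questions for $n\le3$. For every $n$, the answers are yes, no, no and yes.

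\begin{prop}\label{p:sdp} For $A\ne0$, the largest multiplicity of an SDP-representor is $n+k(A)$. If $A\in\cM_k$, the SDP-representor is unique.\end{prop}
\begin{proof} Let $r(A)=1$. Then $Z$ is an SDP-representor if and only if
\[ \begin{bmatrix}I-Z&-A\\-A^*&I+Z\end{bmatrix}=2\,[Q\ \ {-P}]^*[Q\ \ {-P}] \]
for some $P,Q$, that is, if and only if $Z=I-2Q^*Q$ for a pair satisfying \eqref{PQ}. Its multiplicity is $2n$ minus the rank of $[P\ \, Q]$. This rank is at least the generic rank of $P-wQ$, which is $n-k(A)$, with equality for a minimal factorization. Uniqueness follows from Lemma~\ref{l:gram}(ii).\end{proof}

\section{Proof of the main result}\label{s:proof}

We now show that Section~\ref{s:suff} accounts for all nonzero points of partial smoothness.

\begin{theorem}\label{th:main} The numerical radius is partly smooth at a nonzero matrix $A$ relative to some set $\cN$ if and only if
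\[ A\in\mathcal R\cup\cM_1\cup\dots\cup\cM_{\lfloor n/2\rfloor}. \]
If $A\in\cM_k$, then $\cN$ coincides with $\cM_k$ near $A$.\end{theorem}

\begin{proof} {\sl Sufficiency} is given by Theorem~\ref{th:Mk} and Proposition~\ref{p:R}.

{\sl Necessity.} Let $s=s(A)$. By (P2), $\dim\cN=2n^2-s+1$. For $A'\in\cN$ near $A$ we have $s(A')\ge s$ by (P3), and $s(A')\le s$ by \eqref{tan}. After shrinking $\cN$, we may assume that $s(A')=s$ throughout.

By Lemma~\ref{l:dim}, the sets $\Sigma_\tau$ with $s(\tau)=s$ and $e(\tau)>0$ have dimension smaller than $\dim\cN$. Their union thus contains no nonempty open subset of $\cN$, and the matrices of excess zero are dense in $\cN$. So there is a sequence $A_\nu\to A$ in $\cN$ whose terms have one and the same type $\tau'$, with $e(\tau')=0$ and $s(\tau')=s$. Fix any such sequence.

Let $Y\in\Delta(A)$. By (P3) there are $Y_\nu\in\partial r(A_\nu)$ tending to $Y$, and by \eqref{subd} there are $Y_\nu'\in\Delta(A_\nu)$ with $\scal{Y_\nu',Y}\ge\scal{Y_\nu,Y}\to1$. As $Y_\nu'$ and $Y$ have Frobenius norm one, $Y_\nu'\to Y$. Since $\Delta(A)$ is compact, we conclude that
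\begin{equation}\label{haus} h(A_\nu)\to0,\quad\text{where}\quad h(A')=\max_{Y\in\Delta(A)}\dist(Y,\Delta(A')). \end{equation}

\smallskip
{\sl Case 1.} The $A_\nu$ lie in $\cM_{k'}$, $k'\ge1$. The function $h$ is semialgebraic. Apply the curve selection lemma \cite[Theorem~2.5.5]{BCR} to its graph over $\cM_{k'}$. We obtain a semialgebraic curve $A(u)\in\cM_{k'}$, $0<u\le1$, with $h(A(u))\to0$ as $u\to0$.

The matrix $wxx^*$ determines $w$ and the line through $x$. So each $\Delta(A(u))$ has dimension $2k'-1$, and
\[ \Omega=\{(u,Y)\colon 0<u\le1,\ Y\in\Delta(A(u))\} \]
has dimension $2k'$. The set $\{0\}\times\Delta(A)$ lies in $\overline\Omega\setminus\Omega$, whose dimension is smaller \cite[Proposition~2.8.13]{BCR}. Therefore $\dim\Delta(A)\le2k'-1$.

Let $(k,t;\ell_1,\dots,\ell_p)$ be the type of $A$. Then $\dim\Delta(A)\ge2k-1$, and also $\dim\Delta(A)\ge2(k+\ell_j)-2$ for each $j$. Moreover $k\ge k'$, because $A$ is in the closure of $\cM_{k'}$. It follows that $k=k'$ and $p=0$. The equality $s(A)=s(\tau')$ now reads $2kt+k^2=2kn+k^2$. Hence $t=n$ and $A\in\cM_{k'}$.

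\smallskip
{\sl Case 2.} The type $\tau'$ has $k=0$ and all $\ell_j=1$. Then each $\Delta(A_\nu)$ consists of $s$ points, and $\Delta(A)$ is finite by \eqref{haus}. So $k(A)=0$ and $\Delta(A)=\{w_jx_jx_j^*\colon 1\le j\le p\}$ with linearly independent $x_j$.

Suppose that $A\notin\mathcal R$, so that $\det\Phi_A(e^{i\theta})$ has a zero of order at least four at, say, $w_1$. For small real $\varphi$ let $x(\varphi)$ be an analytic unit eigenvector for the simple largest eigenvalue of $\re(\overline w_1e^{-i\varphi}A)$, with $x(0)=x_1$. Put $Y(\varphi)=w_1e^{i\varphi}x(\varphi)x(\varphi)^*$. Then
\[ \scal{Y(\varphi),A}=r(A)+O(\varphi^4). \]
Choose $z\in\C^n$ with $z^*x_1=1$ and $z^*x_j=0$ for $j>1$. The number $\overline w_1z^*Yz$ is real for every $Y$ in the real span of $\Delta(A)$, while $\overline w_1z^*Y'(0)z$ has imaginary part $1$. By (P2), $Y'(0)$ is thus not normal to $\cN$, and there is a tangent vector $D$ with $\gamma=\scal{Y'(0),D}>0$.

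Take a $C^2$ curve $A(u)=A+uD+O(u^2)$ in $\cN$. By (P1) and \eqref{tan},
\[ r(A(u))=r(A)+u\scal{Y(0),D}+O(u^2). \]
On the other hand, for small $u>0$,
\[ r(A(u))\ge\scal{Y(\sqrt u),A(u)}=r(A)+u\scal{Y(0),D}+\gamma u^{3/2}+O(u^2). \]
This contradiction shows that $A\in\mathcal R$.

\smallskip
It remains to identify $\cN$ when $A\in\cM_k$. By the two cases, every sequence $A_\nu$ as above lies in $\cM_k$. So all matrices of excess zero in $\cN$ near $A$ belong to $\cM_k$. They are dense in $\cN$, and the submanifold $\cM_k$ is locally closed. Hence $\cN\subset\cM_k$ near $A$. The two manifolds have the same dimension, so they coincide near $A$.\end{proof}

\begin{corollary}\label{co:HL} Let $A$ be a nonzero disk matrix.

{\em (i)} The numerical radius is partly smooth at $A$ relative to the set of all disk matrices if and only if $A$ is strongly certified.

{\em (ii)} It is partly smooth at $A$ relative to some manifold of disk matrices if and only if $A\in\cM_k$ for some $k$. This is equivalent to strong certification for $n\le3$, and for no larger $n$.\end{corollary}
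\begin{proof} Part (ii) follows from Theorems~\ref{th:Mk} and \ref{th:main}. For (i), recall that $\cM_1$ is locally closed and dense in the set of disk matrices, and thus open in it. So this set coincides with $\cM_k$ near a point of $\cM_k$ if and only if $k=1$.\end{proof}

\section{Case of random matrices}\label{s:random}

For $\lambda>0$ and $G\in\Mn$, let $\prox_\lambda(G)$ be the minimizer of $\lambda r(A)+\frac12\norm{A-G}_F^2$. It is the unique $A$ with $G-A\in\lambda\,\partial r(A)$. It vanishes exactly when $\lambda\ge r^*(G)$, where $r^*$ is the norm dual to $r$.

\begin{prop}\label{p:ae} Fix $\lambda>0$. For almost every $G$, the matrix $\prox_\lambda(G)$ is zero, invertible, or an element of some $\cM_k$. The same is true of every maximizer of $\scal{G,A}$ subject to $r(A)\le1$. For each $1\le k\le n/2$, the set of $G$ with $\prox_\lambda(G)\in\cM_k$ has nonempty interior.\end{prop}
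\begin{proof} The excluded matrices are covered by finitely many cones $\Sigma\subset\Sigma_\tau$: the sets $\Sigma_\tau$ with $e(\tau)>0$, and the singular parts of those with $k=0$. By Lemma~\ref{l:dim}, each has dimension at most $2n^2-s(\tau)$. If $\prox_\lambda(G)\in\Sigma$, then $G=A+\lambda Y$ with $A\in\Sigma$ and $Y\in\partial r(A)$. If $G\ne0$ has a maximizer $A\in\Sigma$, then $r(A)=1$ and $G=\rho Y$ with $\rho>0$ and $Y\in\partial r(A)$. In both cases, $G$ lies in a semialgebraic set of dimension at most $\dim\Sigma+s(\tau)-1<2n^2$.

The pairs $(A,Y)$ with $A\in\cM_k$ and $Y\in\partial r(A)$ form a semialgebraic set of dimension $2n^2$, on which $(A,Y)\mapsto A+\lambda Y$ is injective. Its image thus has nonempty interior.\end{proof}

Disk matrices are singular by \eqref{PQ}. So, almost surely, the output is singular if and only if it is a disk matrix, as observed in \cite{HL}. For $n\ge4$, however, it is with positive probability a nonzero disk matrix that is not strongly certified.

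We now let $n$ grow. From here on, $G$ is a {\em Ginibre matrix}: its entries are independent centered complex Gaussians of variance $1/n$. The set $W(G)$ tends to a disk \cite{CGLZ}, but $G$ is almost surely invertible and so is not a disk matrix. The solutions of the following problems are exactly disk matrices.

\begin{theorem}\label{th:random} There are absolute constants $\delta,c>0$ such that for all large $n$, with probability at least $1-e^{-cn^2}$, each of the following matrices $A$ is a disk matrix with $k(A)\ge\delta n$:
\begin{itemize}
\item[{\em (i)}] every maximizer of $\scal{G,A}$ subject to $r(A)\le1$;
\item[{\em (ii)}] $\prox_\lambda(G)$, for every $\lambda$ with $(1-\delta/2)\,r^*(G)\le\lambda<r^*(G)$;
\item[{\em (iii)}] every minimizer of $r(A)$ subject to $\scal{G_i,A}=b_i$, $1\le i\le N$, for every nonzero $b\in\R^N$. Here $G_1,\dots,G_N$ are independent Ginibre matrices and $N\le cn^2$.
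\end{itemize}\end{theorem}

Two lemmas are needed. The first says that, when $k(A)$ is small, the subgradients at $A$ are close to matrices congruent to diagonal ones. It uses the unitary extension argument familiar from the truncated trigonometric moment problem.

\begin{lemma}\label{l:length} Let $A\ne0$, and let $B$ be a positive multiple of an element of $\partial r(A)$. Then there are $V\in\Mn$ and a diagonal unitary $\Theta\in\Mn$ such that
\[ \norm V_F^2\le2\norm B_1,\qquad \norm{B-V\Theta V^*}_1\le\frac{2k(A)}{n}\norm B_1. \]\end{lemma}
\begin{proof} Let $r(A)=1$, $k=k(A)$, and take a minimal factorization $(P,Q)$. By \eqref{subd}, $B=\sum_{i=1}^qu_ix_ix_i^*$ with $u_i\in\T$ and $x_i\in E_A(u_i)$. Write this as $B=XUX^*$, where $X$ has the columns $x_i$ and $U=\diag(u_i)$. The operator norm of $A$ is at most $2$, so $\norm X_F^2=\scal{B,A}\le2\norm B_1$.

By \eqref{ker}, $PX=QXU$. Thus the columns of $\left[\begin{smallmatrix}X\\XU\end{smallmatrix}\right]$ lie in $\ker[P\ \ {-Q}]$, which has dimension $n+k$. The subspace $L=\ran X^*+\ran U^*X^*$ of $\C^q$ therefore has complex dimension at most $n+k$. Extend the isometry $U^*\colon\ran X^*\to L$ to a unitary operator $U_0^*$ on $L$. Then $B=X_0U_0X_0^*$ with $X_0=X|_L$. Diagonalizing $U_0$, we get
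\[ B=\sum_{j=1}^{n+k}\zeta_jv_jv_j^*,\qquad \zeta_j\in\T,\qquad \sum_j\norm{v_j}^2=\norm X_F^2, \]
where some $v_j$ may be zero. It remains to discard the $k$ terms with the smallest $\norm{v_j}$.\end{proof}

The second lemma gives an inequality which holds for matrices $V\Theta V^*$ and fails for a typical $G$. With $dw$ the normalized Lebesgue measure on $\T$ and $\eta,a>0$, put
\begin{gather*}
\Lambda_\eta(B)=\frac1{2n}\log\det(B^*B+\eta^2I),\qquad \widetilde\Lambda_\eta(B)=\int_\T\Lambda_\eta(\overline wB+wB^*)\,dw,\\
\omega(a)=\int_\T\log(\abs{w+\overline w}+a)\,dw.
\end{gather*}
By Jensen's formula, $\omega(a)\to0$ as $a\to0$. The number $\Lambda_\eta(B)$ is the average of the function $\psi_\eta(x)=\frac12\log(x^2+\eta^2)$ over the singular values of $B$. Since $\abs{\psi_\eta'}\le1/(2\eta)$, Mirsky's inequality for singular values gives
\begin{equation}\label{lip} \abs{\Lambda_\eta(B)-\Lambda_\eta(B')}\le\frac{\norm{B-B'}_1}{2\eta n}. \end{equation}

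\begin{lemma}\label{l:det} Let $B=V\Theta V^*$, where $V\in\Mn$, $\norm V_F^2\le6n$, and $\Theta$ is diagonal and unitary. Then for all $\eta,\sigma>0$ and $0<\varepsilon\le1$,
\[ \widetilde\Lambda_\eta(B)-\Lambda_\sigma(B)\le\omega(\eta/\varepsilon^2)+3\varepsilon/\sigma. \]\end{lemma}
\begin{proof} Let $\Gamma=V^*V$ and $D=\overline w\Theta+w\Theta^*$. The matrix $\overline wB+wB^*=VDV^*$ is hermitian, so
\[ n\Lambda_\eta(VDV^*)=\log\abs{\det(VDV^*+i\eta I)}=\log\abs{\det(D\Gamma+i\eta I)}. \]
The $j$-th row of $(D\Gamma+i\eta I)(\Gamma+\varepsilon^2I)^{-1}$ has length at most $\abs{D_{jj}}+\eta/\varepsilon^2$. Hadamard's inequality and integration over $\T$ yield
\[ \widetilde\Lambda_\eta(B)\le\frac1n\log\det(\Gamma+\varepsilon^2I)+\omega(\eta/\varepsilon^2). \]
Write $V=U\Gamma^{1/2}$ with $U$ unitary, and put $V_1=U(\Gamma+\varepsilon^2I)^{1/2}$, $B_1=V_1\Theta V_1^*$. The first term on the right equals $\frac1n\log\abs{\det B_1}$, which is at most $\Lambda_\sigma(B_1)$. Since $\norm{V_1-V}_F\le\varepsilon\sqrt n$,
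\[ \norm{B_1-B}_1\le\varepsilon\sqrt n\,(\norm V_F+\norm{V_1}_F)\le(\sqrt6+\sqrt7)\,\varepsilon n\le6\varepsilon n. \]
By \eqref{lip}, $\Lambda_\sigma(B_1)\le\Lambda_\sigma(B)+3\varepsilon/\sigma$.\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}] Let $\mu$ be the semicircle law on $[-2,2]$ and $\beta=\int\log\abs x\,d\mu$. Choose $\sigma\in(0,1]$ with $\int\psi_\sigma\,d\mu\le\beta+0.04$. Then put $\varepsilon=\sigma/60$ and choose $\eta\in(0,1]$ with $\omega(\eta/\varepsilon^2)\le0.05$. Let
\[ \Psi=\widetilde\Lambda_\eta-\Lambda_\sigma,\qquad C=\frac1\eta+\frac1{2\sigma},\qquad \delta=\frac1{70C}. \]
Then $\Psi\le0.1$ on the matrices of Lemma~\ref{l:det}. By \eqref{lip}, $\Psi$ is Lipschitz with constant $C/n$ in the trace norm, and hence with constant $C/\sqrt n$ in the Frobenius norm.

The matrix $\overline wG$ is distributed as $G$. By the semicircle law for $G+G^*$ and the quarter-circle law for the singular values of $G$ (see \cite{BS}),
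\[ \lim_{n\to\infty}\mathbb E\,\Psi(G)=\int\psi_\eta(\sqrt2\,x)\,d\mu-\int\psi_\sigma\,d\mu\ge\tfrac12\log2-0.04>0.3. \]
The passage to the limit is justified because the test functions are continuous and grow logarithmically, while the second moments are bounded. The real coordinates of $G$ have variance $1/(2n)$, so by Gaussian concentration \cite{Led} the event
\begin{equation}\label{event} \Psi(G)\ge0.2,\qquad\norm G_F\le2\sqrt n \end{equation}
fails, for large $n$, with probability at most $e^{-n^2/(100C^2)}+e^{-n^2}$.

We claim that \eqref{event} has the following consequence.
\begin{quote}
$(*)$ If $A\ne0$ and a positive multiple $B$ of an element of $\partial r(A)$ satisfies $\norm{B-G}_F\le\delta\sqrt n$, then $k(A)\ge\delta n$.
\end{quote}
Indeed, $\norm B_1\le\sqrt n\norm B_F\le3n$. Lemma~\ref{l:length} provides $B_0=V\Theta V^*$ with $\norm V_F^2\le6n$ and $\norm{G-B_0}_1\le\delta n+6k(A)$. Therefore
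\[ 7C\delta=0.1\le\Psi(G)-\Psi(B_0)\le C\bigl(\delta+6k(A)/n\bigr), \]
as claimed.

(i) Here $A\neq0$ and $G/r^*(G)\in\partial r(A)$, so $(*)$ applies with $B=G$.

(ii) Here $A\ne0$, and $B=G-A\in\lambda\,\partial r(A)$ is the point of the ball $\{r^*\le\lambda\}$ nearest to $G$. This ball contains $\lambda G/r^*(G)$. Hence $\norm{B-G}_F\le\frac\delta2\norm G_F\le\delta\sqrt n$, and $(*)$ applies.

(iii) For a unit vector $a\in\R^N$, the matrix $G(a)=\sum a_iG_i$ is again a Ginibre matrix. Take a $\delta/4$-net of the unit sphere with at most $(9/\delta)^N$ points. If $c$ is small enough and $N\le cn^2$, then with probability at least $1-e^{-cn^2}$ the event \eqref{event} holds for $G$ and for all $G(a')$ with $a'$ in the net. By the usual net argument, the linear map $a\mapsto G(a)$ then has norm at most $2\sqrt n/(1-\delta/4)\le4\sqrt n$.

Let $A$ be a minimizer. It is nonzero, and some element of $\partial r(A)$ lies in the real span of the $G_i$. This element is nonzero, so a positive multiple $B$ of it equals $G(a)$ for a unit vector $a$. For the nearest point $a'$ of the net we have $\norm{B-G(a')}_F\le\delta\sqrt n$. Now $(*)$ applies with $G(a')$ in place of $G$.\end{proof}

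\noindent{\sl Remark.} Part (ii) concerns only $\lambda$ within a fixed fraction of the threshold $r^*(G)$. We do not know whether it extends to every fixed ratio $\lambda/r^*(G)\in(0,1)$. In the normalization used in the experiments of \cite{HL}, this ratio tends to zero as $n$ grows, and there only Proposition~\ref{p:ae} applies.

\begin{thebibliography}{99}

\bibitem{An} T.~Ando, \emph{Structure of operators with numerical radius one}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 11--15.

\bibitem{BS} Z.~Bai and J.~W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, New York, 2010.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{CGLZ} B.~Collins, P.~Gawron, A.~E. Litvak and K.~\.Zyczkowski, \emph{Numerical range for random matrices}, J. Math. Anal. Appl. \textbf{418} (2014), 516--533.

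\bibitem{Cr} M.~Crouzeix, \emph{Some constants related to numerical ranges}, SIAM J. Matrix Anal. Appl. \textbf{37} (2016), 420--442.

\bibitem{EL} L.~Ephremidze and E.~Lagvilava, \emph{Spectral factorization of rank-deficient polynomial matrix-functions}, arXiv:1008.3122 (2010).

\bibitem{ESL} L.~Ephremidze, I.~Spitkovsky and E.~Lagvilava, \emph{Rank-deficient spectral factorization and wavelets completion problem}, Int. J. Wavelets Multiresolut. Inf. Process. \textbf{13} (2015), 1550013.

\bibitem{Ga} F.~R. Gantmacher, \emph{The Theory of Matrices}, Vol.~2, Chelsea, New York, 1959.

\bibitem{HL} X.~Y. Han and A.~S. Lewis, \emph{Disk matrices and the proximal mapping for the numerical radius}, arXiv:2004.14542 (2020).

\bibitem{Ki} R.~Kippenhahn, \emph{\"Uber den Wertevorrat einer Matrix}, Math. Nachr. \textbf{6} (1951), 193--228.

\bibitem{Led} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., Providence, RI, 2001.

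\bibitem{Le} A.~S. Lewis, \emph{Active sets, nonsmoothness, and sensitivity}, SIAM J. Optim. \textbf{13} (2002), 702--725.

\bibitem{LO} A.~S. Lewis and M.~L. Overton, \emph{Partial smoothness of the numerical radius at matrices whose fields of values are disks}, SIAM J. Matrix Anal. Appl. \textbf{41} (2020), 1004--1032; arXiv:1901.00050.

\bibitem{Ma} R.~Mathias, \emph{Matrix completions, norms and Hadamard products}, Proc. Amer. Math. Soc. \textbf{117} (1993), 905--918.

\end{thebibliography}

\end{document}
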